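\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title[A short proof of HRT for (2,2) configurations]{A short proof of the HRT conjecture for (2,2) configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Demeter and Zaharescu that the time-frequency translates of a nonzero $L^2(\R)$ function along a $(2,2)$ configuration are linearly independent. The argument also gives their stronger statement under minimal decay, and it requires no estimates for trigonometric products.
\end{abstract}
\maketitle

\section{Introduction}

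Heil, Ramanathan and Topiwala \cite{HRT} proposed the following statement, now called the HRT conjecture.

\begin{conjecture}
\label{conj}
If $(t_1,\xi_1),\ldots,(t_n,\xi_n)\in\R^2$ are distinct and $d_1,\ldots,d_n\in\C$ are not all zero, then the only $f\in L^2(\R)$ with
\begin{equation}
\label{dep}
\sum_{j=1}^n d_jf(x+t_j)e^{2\pi i\xi_jx}=0\quad\text{for a.e. }x
\end{equation}
is $f=0$.
\end{conjecture}

It holds for at most three points \cite{HRT} and for subsets of lattices \cite{Lin}. In general it is false: Faulhuber, Petersen, van Velthoven and Voigtlaender \cite{FPVV} found a counterexample with twelve points, and examples with four points followed in \cite{Ou} and \cite{DDSWY}.

Four distinct points form a \emph{$(2,2)$ configuration} if two of them lie on a line and the other two lie on a different, parallel line. The configuration is \emph{special} if it has the form
$$(0,0),\ (1,0),\ (0,\alpha),\ (1,\beta),\qquad \alpha,\beta\ne0.$$
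We say that a measurable function $f:\R\to\C$ has \emph{minimal decay} if, for a.e. $x$,
$$f(x+n)\to0\quad\text{as }|n|\to\infty,\ n\in\Z.$$
Demeter \cite{De} settled the special configurations for which $\alpha$ or $\beta$ is rational, and those for which $\alpha/\beta$ satisfies a Diophantine condition. Demeter and Zaharescu \cite{DZ} then removed all restrictions. Our purpose is to give a short proof of their result.

\begin{theorem}[\cite{DZ}]
\label{main}
Conjecture \ref{conj} is true for every $(2,2)$ configuration. For a special configuration more is true: if $f$ has minimal decay and satisfies \eqref{dep} with coefficients that are not all zero, then $f=0$ a.e.
\end{theorem}

For a special configuration, \eqref{dep} is a first order recurrence involving two trigonometric binomials. In \cite{DZ}, one binomial is cancelled by Demeter's \emph{conjugates trick} \cite{De}, which pairs a forward orbit with a reflected backward orbit. The other is controlled by two-sided bounds for $\prod_{n=1}^N|e^{2\pi ix}-e^{2\pi in\alpha}|$, and these come from a continued fraction analysis at several scales. The recent extension by Guan and Okoudjou \cite{GO}, which allows any number of commensurably spaced points on one of the lines, relies on the same bounds.

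We keep three things from \cite{De} and \cite{DZ}: the reduction to special configurations, the conjugates trick, and the use of a convolution to choose the reflection. The new observation is that the function $|f(x)f(c+1-x)|$ satisfies a first order recurrence of its own, whose coefficient is \emph{periodic} for suitable $c$. Such a recurrence has no nonzero decaying solution, for the simple reason that a periodic set of finite measure is null. This replaces the product bounds, as well as the separate arguments in \cite{De} and \cite{DZ} for rational frequencies and for binomials without zeros.

\section{Proof of the main theorem}

We write $e(x)=e^{2\pi ix}$, and $|S|$ for the Lebesgue measure of $S\subset\R$. We start with periodic recurrences.

\begin{proposition}
\label{per}
Let $w:\R\to[0,\infty)$ be measurable and periodic, with an arbitrary period. If $h:\R\to[0,\infty)$ has minimal decay and $h(x+1)=w(x)h(x)$ a.e., then $h=0$ a.e.
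\end{proposition}

\begin{remark}
Recurrences with a periodic trigonometric coefficient already occur in \cite{HRT}, for equally spaced collinear points together with one more point. The proof below is a form of the classical wandering set argument behind Poincar\'e's recurrence theorem, and the proposition is a soft relative of Atkinson's theorem on recurrence of cocycles \cite{At}. We use none of these results.
\end{remark}

\begin{proof}[Proof of Proposition \ref{per}]
For $n\ge1$ put $w_n(x)=w(x)w(x+1)\cdots w(x+n-1)$, and consider the measurable set
$$M=\{x\in\R:\ w_n(x)<1\le w_n(x-n)\ \text{ for all }n\ge1\}.$$
If $x$ and $x+n$ were both in $M$ for some $n\ge1$, we would have $w_n(x)<1\le w_n(x)$. So the sets $(M-k)\cap[0,1)$, $k\in\Z$, are disjoint, and adding their measures gives $|M|\le1$. But $M$ is periodic, because $w$ is. Hence $|M|=0$.

For a.e. $x$, the recurrence holds at every point of $x+\Z$, and $h$ tends to zero at both ends of $x+\Z$. Take such an $x$ with $h(x)>0$. Then $h$ attains a positive maximum on $x+\Z$, at finitely many points. Let $y$ be the rightmost of them. For each $n\ge1$,
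$$w_n(y)h(y)=h(y+n)<h(y)=w_n(y-n)h(y-n)\le w_n(y-n)h(y).$$
Dividing by $h(y)$ shows that $y\in M$. Thus almost every point of $\{h>0\}$ belongs to the null set $M+\Z$.
\end{proof}

We now prove Theorem \ref{main}, beginning with its second assertion. For a special configuration, \eqref{dep} reads
$$P(x)f(x+1)=Q(x)f(x)\quad\text{a.e.},$$
where
$$P(x)=A+Be(\beta x),\qquad Q(x)=C+De(\alpha x),$$
and $A,B,C,D$ are not all zero. Each of $P,Q$ either vanishes identically or has at most countably many zeros. If one of them vanishes identically, the other does not, and $f=0$ a.e. So we may assume that both are nonzero a.e. Then the indicator function of $S=\{f\ne0\}$ is $1$-periodic, up to a null set.

For $c\in\R$ define
$$h_c(x)=|f(x)f(c+1-x)|.$$
This function has minimal decay, since $f$ does. Using the recurrence at $x$ and at $c-x$, we find that for a.e. $x$
\begin{equation}
\label{refl}
h_c(x+1)=|f(x+1)|\,|f(c-x)|=w_c(x)h_c(x),
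\end{equation}
where
$$w_c(x)=\frac{|Q(x)|}{|Q(c-x)|}\cdot\frac{|P(c-x)|}{|P(x)|}.$$
Call $c$ \emph{good} if $w_c$ agrees a.e. with a periodic function.

The good $c$ are dense modulo $1$. Indeed, if $\alpha$ and $\beta$ are both rational, then $P$ and $Q$ have a common period, and every $c$ is good. If $\alpha$ is irrational, write
$$|Q(x)|^2=|C|^2+|D|^2+2|CD|\cos\big(2\pi(\alpha x-\theta)\big)$$
with $\theta\in\R$. For each of the numbers $c=(2\theta+k)/\alpha$, $k\in\Z$, we have $|Q(c-x)|=|Q(x)|$ for all $x$; this is the conjugates trick. So the first factor of $w_c$ equals $1$ a.e., while the second has period $1/|\beta|$. These numbers are therefore good, and they are dense modulo $1$ because $1/\alpha$ is irrational. If $\beta$ is irrational, the same argument applied to $P$ removes the second factor instead.

By \eqref{refl} and Proposition \ref{per}, $h_c=0$ a.e. whenever $c$ is good. Now let
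$$\Phi(c)=\int_0^1 1_S(x)1_S(c-x)\,dx=\big|\{x\in[0,1]:h_c(x)>0\}\big|.$$
This is the convolution of two $L^2$ functions on $\R/\Z$, so it is continuous and $1$-periodic. It vanishes at every good $c$, hence everywhere. Consequently
$$|S\cap[0,1]|^2=\int_0^1\Phi(c)\,dc=0,$$
and $f=0$ a.e. This proves the second assertion.

The first assertion follows by the standard reduction from \cite{HRT}, which we recall. Suppose that a nonzero $f\in L^2(\R)$ satisfies \eqref{dep} for some $(2,2)$ configuration. Apply to \eqref{dep} a time-frequency translation, multiplication by $e(sx^2/2)$ with $s\in\R$, or the Fourier transform. The result is again a nontrivial relation of the form \eqref{dep} for a nonzero $L^2$ function, with the points moved, respectively, by an arbitrary translation, by $(t,\xi)\mapsto(t,\xi-st)$, or by $(t,\xi)\mapsto(-\xi,t)$. These maps generate all affine maps of determinant $1$.

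Choose points $p,p'$ of the configuration, one on each line, and a vector $v$ parallel to the lines with $\det(p'-p,v)=1$. The affine map sending $p,p',p+v$ to $(0,0),(1,0),(0,1)$ has determinant $1$ and makes the configuration special. Finally, every $g\in L^2(\R)$ has minimal decay, since
$$\int_0^1\sum_{n\in\Z}|g(x+n)|^2\,dx=\|g\|_2^2<\infty.$$
We have thus obtained a nonzero solution with minimal decay for a special configuration, which contradicts the second assertion. The proof of Theorem \ref{main} is complete. \qed

\end{document}
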